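\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vect}{\mathbf{Vect}}

\newcommand{\kk}{\Bbbk}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfP}{\mathsf{P}}

\begin{document}

\title{Embeddings and Poincar\'e--Birkhoff--Witt theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
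\keywords{monad, operad, universal enveloping algebra, flat module, Poincar\'e--Birkhoff--Witt theorem}

\begin{abstract}
Dotsenko and Tamaroff proved that a morphism of monads has the Poincar\'e--Birkhoff--Witt property exactly when its target is a free right module over its source. We show that for connected operads in characteristic zero, freeness already follows if the universal envelope of every subalgebra embeds in the envelope of the ambient algebra. This comes from a theorem valid for all operads in all characteristics: the envelope preserves embeddings if and only if it commutes with taking associated graded algebras. Over an algebraically closed field of characteristic zero, we find all operads for which preservation of embeddings forces a right module to be free. We also characterise flat right modules over an arbitrary operad in characteristic zero.
\end{abstract}

\maketitle

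\section{Introduction}

If $\mathfrak h$ is a subalgebra of a Lie algebra $\mathfrak g$ over a field, then $U(\mathfrak h)$ is a subalgebra of $U(\mathfrak g)$. This is one of the first corollaries of the Poincar\'e--Birkhoff--Witt (PBW) theorem. It looks much weaker than the theorem, since it offers no description of $U(\mathfrak g)$. We shall show that for a very wide class of algebraic structures the corollary implies the theorem.

A change of algebraic structure is described by a morphism of monads $\phi\colon\scrM\to\scrN$, and the universal envelope $U$ is left adjoint to restriction along~$\phi$. Two meanings have been given to a PBW theorem for~$U$. Mikhalev and Shestakov~\cite{MS} speak of a \emph{PBW pair} if the canonical surjection $U(\Ab A)\to\gr U(A)$ is always bijective, where $\Ab A$ is the space $A$ with zero operations. Dotsenko and Tamaroff say that $\phi$ has the \emph{PBW property} if $U(A)\cong\scrX(A)$, naturally in~$A$, for some endofunctor $\scrX$ of the ground category. They prove \cite[Th.~3.1]{DT} that this happens if and only if $\scrN$ is a free right $\scrM$-module. Their theorem has since been applied to multiplicative envelopes~\cite{Kh}, given a differential graded counterpart~\cite{KT}, and extended to monads on two categories related by an adjunction~\cite{BBN}. In both \cite{DT} and~\cite{BBN}, freeness is deduced from a natural isomorphism that must be supplied in advance. For Lie algebras in positive characteristic there is no such isomorphism \cite[Prop.~4.3]{DT}, so the classical theorem over such fields is not covered.

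Our main result (Theorem~\ref{th:main}) says that $U$ preserves embeddings if and only if the canonical map
\[
U(\gr A)\longrightarrow\gr U(A)
\]
is an isomorphism for every filtered algebra~$A$. It holds for arbitrary operads in any characteristic, and more generally for monads that act on polynomial families of maps. For connected monads, we deduce that PBW pairs are exactly the pairs whose envelope preserves embeddings, and exactly those for which $\scrN$ has a filtration with free quotients (Theorem~\ref{th:conn}). It even suffices to test the embedding of the top component of each nilpotent graded algebra. For connected operads in characteristic zero, this strengthens the theorem of Dotsenko and Tamaroff to
\[
U\text{ preserves embeddings}\iff\scrN\text{ is free}\iff\phi\text{ has the PBW property}.
\]

One would like the last statement to hold with no hypothesis on~$\scrM$. It does not, and we determine how far it extends. Over an algebraically closed field of characteristic zero, preservation of embeddings forces freeness for all right $\scrM$-modules precisely when $\scrM$ has no constants and its unary operations are scalars modulo a T-nilpotent ideal (Theorem~\ref{th:free}). With arbitrary unary operations and no constants, preservation of embeddings over all commutative base algebras characterises the filtered colimits of free modules. A homological form of this statement holds for every operad in characteristic zero (Theorem~\ref{th:flat}). We end with operads in sets, the classical theorem, and counterexamples.

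We know of two precedents for the main result. When $\scrM$ and $\scrN$ are associative algebras over a field, it is a standard characterisation of flatness. For the symmetric algebra functor of a tensor category, Coulembier \cite[Th.~C]{Co} proved that commutation with $\gr$ is equivalent to a condition on monomorphisms out of the unit object. There the difficulty is that monomorphisms do not split in the ground category; here it is that subalgebras are not algebra retracts. The elementary Lemma~\ref{lem:sub} is the usual argument by which PBW theorems pass to subalgebras, used for Lie algebras in~\cite{ACEOPS}.

\section{Recollections: modules, families, filtrations}

Except in Section~\ref{sec:sets}, the ground category $\sfC$ is a Grothendieck abelian category. The reader may keep in mind $\sfC=\Vect_\kk$ for a field~$\kk$.

\subsection{Modules and the bar complex}
Let $(\scrM,\mu,\eta)$ be a monad on $\sfC$ and $\scrR$ a right $\scrM$-module. The \emph{bar complex} of an algebra $(A,\gamma)$ has terms $\sfB_q(A)=\scrR\scrM^q(A)$, $q\ge0$, with faces given by the action on $\scrR$, by $\mu$, and by~$\gamma$. It is exact as a functor of~$\scrR$. We put
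\[
U(A)=\scrR\circ_\scrM A=H_0(\sfB(A)).
\]
The unit $\eta$ provides a contraction in two cases. If $A=\scrM(V)$ is free, then $\sfB(A)$ is a resolution of $\scrR(V)$, and $U\circ\scrM\cong\scrR$ as right modules. If $\scrR=\scrX\circ\scrM$ is free, then $\sfB(A)$ is a resolution of $\scrX(A)$.

If $\phi\colon\scrM\to\scrN$ is a morphism of monads, $\scrR=\scrN$, and $\scrN$ preserves reflexive coequalizers, then $U(A)$ is the underlying object of the universal envelope; see \cite[Sec.~3.1]{DT}. The last condition holds for operads. It also holds for every monad on $\Vect_\kk$, where all reflexive coequalizers split.

A morphism of algebras is an \emph{embedding} if it is a split monomorphism in $\sfC$, and a \emph{cover} if it is a split epimorphism in~$\sfC$. In $\Vect_\kk$ these are just the injective and the surjective morphisms. We say that $U$, or $\scrR$, \emph{preserves embeddings} if $U$ takes embeddings to monomorphisms.

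\subsection{Strictly analytic endofunctors}
A \emph{polynomial family} of maps from $V$ to $W$ is a morphism $V\to W[t_1,\dots,t_r]$, where the target is a sum of copies of $W$ indexed by monomials. Families can be composed, and polynomials with integer coefficients can be substituted for their variables. An endofunctor is \emph{strictly analytic} if it is equipped with an extension to families that respects composition and substitution. This is a variant of the strict polynomial functors of~\cite{FS}. Morphisms of such functors, including the structure maps of strictly analytic monads and modules, must be natural for families.

Every operad is a strictly analytic monad, in any $\sfC$ with a symmetric tensor product that preserves colimits in each variable. Operadic right modules are strictly analytic too. So is the free algebra monad of any variety of algebras over a field that is closed under $A\mapsto A[t]$. This includes all varieties over infinite fields, and Lie algebras over every field.

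Gradings are indexed by $n\ge0$. Filtrations $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ are exhaustive. A filtration is \emph{split} if it has the form $F_nV=V_{\le n}$ for some grading, or equivalently if all inclusions $F_nV\subset F_{n+1}V$ split.

A grading of $V$ amounts to a family $\delta_V(t)$ with $\delta_V(1)=1$ and $\delta_V(st)=\delta_V(s)\delta_V(t)$, namely multiplication by $t^n$ on~$V_n$. Hence, if $\scrT$ is strictly analytic, $\scrT(\delta_V)$ defines a grading of~$\scrT(V)$.

\begin{lemma}\label{lem:an}
Let $\scrT$ be strictly analytic, and let $V$ and $W$ be graded.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f\colon V\to W$ is filtered with degree preserving part $f_0$, then $\scrT(f)$ is filtered with degree preserving part $\scrT(f_0)$.
\item The projection $\scrT(V)\to\scrT(V_{\le m})$ is invertible in degrees at most~$m$. In particular, $\scrT(V)_0=\scrT(V_0)$.
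\item Multiplying all degrees in $V$ by $d\ge1$ multiplies all degrees in $\scrT(V)$ by~$d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map $f$ is filtered exactly when $f\delta_V(t)=\delta_W(t)f_t$ for a polynomial family $f_t$, and its degree preserving part is then the value of $f_t$ at $t=0$. Applying $\scrT$ proves~(a).

For (b), let $e$ be the projector onto $V_{\le m}$. Let $g(t,u)$ act on $V_n$ by $t^n$ if $n\le m$, and by $ut^{n-m-1}$ otherwise. Substituting $u=t^{m+1}$ and $u=0$ in $\scrT(g)$ gives $\scrT(\delta_V)\equiv\scrT(e)\scrT(\delta_V)$ modulo $t^{m+1}$. So $\scrT(e)$ is the identity in degrees at most~$m$.

For (c), substitute $t^d$ for~$t$.
\end{proof}

By (a), a split filtration of $V$ determines one of $\scrT(V)$, independently of the splitting, and $\gr\scrT(V)=\scrT(\gr V)$ naturally in $V$ and~$\scrT$.

\subsection{Filtered algebras}
Let $\scrM$ and $\scrR$ be strictly analytic. A \emph{graded algebra} is an algebra with a grading preserved by $\gamma\colon\scrM(A)\to A$. Its projector onto $A_0$ is an algebra endomorphism. A \emph{filtered algebra} is an algebra with a split filtration preserved by~$\gamma$; then $\gr A$ is a graded algebra.

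For a filtered algebra $A$, give $U(A)$ the image of the filtration of $\scrR(A)$. The epimorphism $\scrR(\gr A)=\gr\scrR(A)\to\gr U(A)$ kills the image of $\scrR\scrM(\gr A)$ under the bar differential. It therefore induces a natural epimorphism
\[
\pi_A\colon U(\gr A)\longrightarrow\gr U(A).
\]
We call $A$ \emph{good} if $\pi_A$ is invertible. Graded algebras are good, because their bar complexes are graded.

\begin{lemma}\label{lem:cx}
Let $K$ be a filtered chain complex in non-negative degrees. If $H_1(\gr K)=0$, then $H_0(\gr K)\to\gr H_0(K)$ is invertible. If $H_i(\gr K)=0$, then $H_i(K)=0$.
\end{lemma}

\begin{proof}
In the first case, $H_0(F_{n-1}K)\to H_0(F_nK)$ is a monomorphism with cokernel $H_0(\gr_nK)$. In the second, $H_i(F_nK)=0$ by induction on~$n$. Now use exactness of filtered colimits.
\end{proof}

\section{Categorical embedding theorem}

In this section $\scrM$ is a strictly analytic monad and $\scrR$ is a strictly analytic right $\scrM$-module.

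\subsection{\v Cech complexes of covers}
The \emph{\v Cech nerve} of a cover $p\colon P\to A$ is the simplicial algebra with terms $P_{[i]}=P\times_A\dots\times_AP$ ($i+1$ factors). A section of $p$ gives the augmented nerve a contraction in $\sfC$, which is preserved by the functors $\scrR\scrM^q$. Taking $q=0,1$, we obtain
\[
H_0(U(P_{[\bullet]}))=U(A).
\]
We call $p$ \emph{acyclic} if $U(P_{[\bullet]})$ has no homology in positive degrees. A cover with a section that is an algebra morphism is acyclic. A \emph{filtered cover} is a morphism of filtered algebras having a filtered section in~$\sfC$.

\begin{lemma}\label{lem:sub}
Let $f\colon A\to C$ be a morphism of filtered algebras. If $C$ is good and $U(\gr f)$ is a monomorphism, then $A$ is good.
\end{lemma}

\begin{proof}
The map $\gr U(f)\circ\pi_A=\pi_C\circ U(\gr f)$ is a monomorphism, hence so is the epimorphism~$\pi_A$.
\end{proof}

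\begin{lemma}\label{lem:desc}
Suppose that $U$ preserves embeddings. Let $p\colon P\to A$ be a filtered cover such that the powers $P^n$, $n\ge1$, are good and $\gr p$ is acyclic. Then $A$ is good and $p$ is acyclic.
\end{lemma}

\begin{proof}
As a filtered object, $P=A\oplus Z$ with $Z=\ker p$. The filtration of $Z$ is split, being a retract of a split filtration. Thus $P_{[i]}=A\oplus Z^{i+1}$ is a subalgebra and a filtered direct summand of $P^{i+1}$, and $\gr P_{[\bullet]}$ is the \v Cech nerve of $\gr p$. By Lemma~\ref{lem:sub}, each $P_{[i]}$ is good.

Consequently the filtered complex $K=U(P_{[\bullet]})$ has $\gr K\cong U(\gr P_{[\bullet]})$, which is a resolution of $U(\gr A)$. The filtration induced on $H_0(K)=U(A)$ is its own filtration, since $\scrR(p)$ has a filtered section. By naturality, the map $H_0(\gr K)\to\gr H_0(K)$ is~$\pi_A$. Both claims now follow from Lemma~\ref{lem:cx}.
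\end{proof}

The key step is that a cover of a graded algebra degenerates to a cover pulled back from degree zero.

\begin{lemma}\label{lem:key}
Suppose that $U$ preserves embeddings. Let $A$ be a graded algebra, $e\colon A\to A$ its projector onto $A_0$, and $p\colon Q\to A$ a cover. If $e=p\sigma$ for an algebra morphism $\sigma\colon A\to Q$, then $p$ is acyclic.
\end{lemma}

\begin{proof}
Put $F_nQ=p^{-1}(A_{\le n})$ for $n\ge0$. This makes $Q$ a filtered algebra and $p$ a filtered cover. Grade the algebra $C=Q\times A$ by placing all of $Q$ in degree zero and keeping the grading of~$A$. Then $j=(1,p)\colon Q\to C$ is a morphism of filtered algebras.

We have $\gr Q=p^{-1}(A_0)\oplus A_1\oplus A_2\oplus\cdots$. The map $\gr j$ is $(1,p)$ in degree zero and $(0,1)$ in positive degrees. It therefore identifies $\gr Q$ with the subalgebra
\[
\{(q,a)\in Q\times A : p(q)=e(a)\}.
\]
This is the kernel of the split epimorphism $(q,a)\mapsto p(q)-e(a)$ of $\sfC$, so $\gr j$ is an embedding. Lemma~\ref{lem:sub}, applied to $j^n\colon Q^n\to C^n$, shows that all powers of $Q$ are good.

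Under this identification $\gr p$ is the second projection. It has the algebra section $(\sigma,1)$, so it is acyclic. By Lemma~\ref{lem:desc}, $p$ is acyclic.
\end{proof}

\subsection{The main result}
We say that $\scrM$ \emph{has no constants} if $\scrM(0)=0$. In that case every algebra $A$ has the \emph{standard filtration} $F_0A=0$, $F_1A=A$.

\begin{theorem}\label{th:main}
For every strictly analytic monad $\scrM$ and every strictly analytic right $\scrM$-module $\scrR$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functor $U=\scrR\circ_\scrM-$ preserves embeddings.
\item The map $\pi_A\colon U(\gr A)\to\gr U(A)$ is invertible for every filtered algebra~$A$.
\end{enumerate}
If $\scrM$ has no constants, they are also equivalent to each of the following.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item $H_1(\sfB(A))=0$ for every algebra $A$.
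\item $H_q(\sfB(A))=0$ for every algebra $A$ and every $q>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $A$ be a filtered algebra. Consider the Rees object $P=\bigoplus_nF_nA$, with $F_nA$ in degree $n$, and the sum of the inclusions $p\colon P\to A$. For graded $V$, composition with $p$ is a bijection from degree preserving maps $V\to P$ to filtered maps $V\to A$. Hence there is a unique degree preserving $\gamma_P\colon\scrM(P)\to P$ with $p\gamma_P=\gamma_A\scrM(p)$, and by uniqueness it satisfies the algebra axioms. A splitting of the filtration of $A$ gives a filtered section of $p$, so $p$ is a filtered cover.

The powers of $P$ are graded, hence good. The cover $\gr p\colon P\to\gr A$ is an isomorphism in degree zero. So Lemma~\ref{lem:key} applies to it, with $\sigma$ the composite $\gr A\to\gr_0A\cong P_0\subset P$. Thus $\gr p$ is acyclic, and $A$ is good by Lemma~\ref{lem:desc}. This proves~(ii).

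\smallskip

Assume (ii), and let $B\subset A$ be an embedding. Put $F_0A=B$ and $F_1A=A$. By Lemma~\ref{lem:an}(b), $F_0\scrM(A)=\scrM(B)$, so $A$ is a filtered algebra. Since $B$ is an algebra retract of $\gr A$, the map $U(B)\to U(\gr A)$ is a monomorphism. Its composite with $\pi_A$ is the natural map from $U(B)$ to $\gr_0U(A)=F_0U(A)\subset U(A)$. This proves~(i).

\smallskip

Clearly (iv) implies (iii). For a filtered algebra we have $\gr\sfB(A)=\sfB(\gr A)$, so (iii) implies (ii) by Lemma~\ref{lem:cx}.

Finally, suppose that $\scrM$ has no constants and that (i) and (ii) hold. Every cover $p$ is then acyclic. Indeed, it is a filtered cover for the standard filtrations, $\gr p$ is acyclic by Lemma~\ref{lem:key} with $\sigma=0$, and Lemma~\ref{lem:desc} applies.

Take the cover $\gamma\colon P=\scrM(A)\to A$ and the double complex $\sfB_q(P_{[i]})$. For fixed $q$ it is a resolution of $\sfB_q(A)$, so there is a spectral sequence
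\[
E^1_{i,q}=H_q(\sfB(P_{[i]}))\Longrightarrow H_{i+q}(\sfB(A)).
\]
Let $n>0$, and assume that bar homology vanishes for all algebras in degrees $0<q<n$. In total degree $n$, only $E_{n,0}$ and $E_{0,n}$ can then contribute. We have $E^2_{n,0}=0$ because $\gamma$ is acyclic, and $E^1_{0,n}=0$ because $P$ is free. Now (iv) follows by induction on~$n$.
\end{proof}

\subsection{Connected monads}
Placing $V$ in degree one decomposes any strictly analytic functor as $\scrT=\bigoplus_n\scrT_n$. We call $\scrM$ \emph{connected} if $\scrM_0=0$ and $\eta$ identifies the identity functor with~$\scrM_1$. An operad with no constants whose only unary operations are scalars is connected.

For connected $\scrM$, the projection $\varepsilon\colon\scrM(V)\to\scrM_1(V)=V$ defines the \emph{Abelian algebra} $\Ab V$. The functor $\scrX(V)=U(\Ab V)$ is a strictly analytic quotient of~$\scrR$. For the standard filtration we have $\gr A=\Ab A$, and $\pi_A\colon\scrX(A)\to\gr U(A)$ is the map used to define PBW pairs.

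\begin{theorem}\label{th:conn}
If $\scrM$ is connected, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functor $U$ preserves embeddings.
\item For every graded algebra of the form $C=C_1\oplus\dots\oplus C_d$, the inclusion of the Abelian subalgebra $C_d$ induces a monomorphism $U(C_d)\to U(C)$.
\item The map $\scrX(A)\to\gr U(A)$ is invertible for every algebra $A$.
\item The module $\scrR$ has a filtration by right submodules with free successive quotients.
\end{enumerate}
The module $\scrR$ is free if and only if these conditions hold and the projection $\scrR\to\scrX$ has a natural section.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (i) implies (iii) by Theorem~\ref{th:main}. The standard filtration of $U(A)$ is natural in $A$, so it gives a filtration of $\scrR\cong U\circ\scrM$ by submodules. If (iii) holds for free algebras, the quotients are the free modules $\scrX_n\circ\scrM$, and (iv) follows.

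Assume (iv), with quotients $\scrY_n\circ\scrM$. The filtration of $\scrR$ induces one of $\sfB(A)$, whose quotients are resolutions of the objects $\scrY_n(A)$. By Lemma~\ref{lem:cx}, $U(A)$ has a natural filtration with quotients $\scrY_n(A)$. Every functor $\scrY_n$ preserves split monomorphisms, so (i) holds.

\smallskip

It remains to show that (ii) implies (iii) for free algebras. Grade $P=\scrM(V)$ by placing $V$ in degree one. By Lemma~\ref{lem:an}(b), each truncation $P^{(j)}=P/P_{>j}$ is a graded quotient algebra. Fix $m\ge1$, put $d=m!$, and consider
\[
C=P^{(1)}\times\dots\times P^{(m)},
\]
where the component $P_i$ of the $j$-th factor is given degree $id/j$. By Lemma~\ref{lem:an}(c), this is a graded algebra in degrees $1,\dots,d$. Its top component is $C_d=P_1\times\dots\times P_m$, with $P_j$ taken from the $j$-th factor.

Filter $P^{(m)}$ by $F_{d-1}=0$, $F_d=P^{(m)}$. The diagonal morphism $f\colon P^{(m)}\to C$ is filtered, and $\gr f$ maps $\Ab P^{(m)}$ isomorphically onto~$C_d$. By (ii) and Lemma~\ref{lem:sub}, $P^{(m)}$ is good. By Lemma~\ref{lem:an}(c), it is also good for the standard filtration.

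By naturality, the kernel of $\scrX(P)\to\gr U(P)$ therefore lies in the kernel of $\scrX(P)\to\scrX(P^{(m)})$. By Lemma~\ref{lem:an}(b), the latter lies in degrees greater than $m$ for the grading induced by that of~$P$. Since $m$ is arbitrary, the former kernel is zero.

\smallskip

For the last assertion, suppose that $\scrR\cong\scrY\circ\scrM$. Then (iv) holds, and the projection $\scrR\to\scrX$ is $\scrY(\varepsilon)$, which has the section $\scrY(\eta)$. Conversely, assume (iii) and choose a natural section. Keeping only its components $\scrX_n\to\scrR_n$, we still have a natural section. The composite $\scrX(A)\to\scrR(A)\to U(A)$ is then filtered, with associated graded map $\pi_A$, so it is a natural isomorphism. On free algebras it gives $\scrX\circ\scrM\cong\scrR$.
\end{proof}

\section{Case of operads}

In the first two subsections, $\kk$ is a field of characteristic zero, $\scrM$ is a nonzero operad in $\Vect_\kk$, and modules are operadic right modules~\cite{Fr}. We write $\scrM(n)$ for the component of arity $n$, and $\Lambda=\scrM(1)$.

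\subsection{A criterion of freeness}
An ideal $J\subset\Lambda$ is \emph{right T-nilpotent} if $LJ\ne L$ for every nonzero right $\Lambda$-module~$L$; nilpotent ideals are examples. We use the following part of Bass's theorem \cite[Th.~P]{Ba}: if all flat right $\Lambda$-modules are projective, then the Jacobson radical $J$ is right T-nilpotent, $\Lambda/J$ is semisimple, and idempotents lift modulo~$J$.

\begin{theorem}\label{th:free}
Suppose that
\begin{equation}\tag{$*$}
\scrM(0)=0\quad\text{and}\quad\Lambda=\kk\oplus J\text{ with $J$ a right T-nilpotent ideal.}
\end{equation}
Then every right $\scrM$-module that preserves embeddings is free. Conversely, if $\kk$ is algebraically closed and every right $\scrM$-module that preserves embeddings is free, then $(*)$ holds.
\end{theorem}

\begin{proof}
Assume $(*)$. Every vector space $V$ is an algebra on which $J$ and all operations of arity at least two act by zero. For a module $\scrK$, let $\overline{\scrK}$ be its quotient by the action of these operations, so that $\overline{\scrK}(V)=\scrK\circ_\scrM V$. If $\scrK\ne0$, then $\overline{\scrK}\ne0$. Indeed, in the lowest arity $n$ with $\scrK(n)\ne0$, one obtains $\overline{\scrK}(n)$ by factoring out the action of $J$ in each input in turn, and no step gives zero.

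Let $\scrR$ preserve embeddings. An equivariant section of $\scrR\to\overline{\scrR}$ gives a map $\overline{\scrR}\circ\scrM\to\scrR$. It is surjective, by the preceding remark applied to its cokernel. Let $\scrK$ be its kernel. By Theorem~\ref{th:main}(iii), the sequence
\[
0\to\overline{\scrK}(V)\to\overline{\scrR}(V)\xrightarrow{\ 1\ }\overline{\scrR}(V)
\]
is exact for all~$V$. Hence $\overline{\scrK}=0$, so $\scrK=0$ and $\scrR$ is free.

\smallskip

For the converse, first consider $\scrR=\scrM/\scrM(0)$. Here $U(A)$ is the cokernel of $\scrM(0)\to A$. It preserves embeddings, because every subalgebra contains the image of~$\scrM(0)$. Both $\scrM(0)$ and $\scrM$ are free modules, so the long exact sequence gives $H_1(\sfB(A))=\scrM(0)$ for the zero algebra~$A$. As $\scrR$ is free, $\scrM(0)=0$.

Next, let $L$ be a flat right $\Lambda$-module. The module $L\otimes_\Lambda\scrM$ gives $U(A)=L\otimes_\Lambda A$, so it preserves embeddings and is free. Looking at arity one, we see that $L$ is a free $\Lambda$-module. Bass's theorem now applies; let $J$ be the radical. A primitive idempotent $e$ gives an indecomposable free module $e\Lambda$, so $\Lambda$ is indecomposable and $\Lambda/J$ is a division algebra.

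Suppose that $\Lambda/J\ne\kk$. Then some $x\in\Lambda$ is transcendental modulo $J$, and $\Lambda$ contains the field $K=\kk(x)$. The functor $A\mapsto A\otimes_KA$ preserves embeddings. It comes from the module $\scrR=\scrM\otimes_K\scrM$, which vanishes in arities below two. Since $\scrR$ is free, $\scrR(2)$ is free over $\Lambda\otimes\Lambda$, hence over the domain $K\otimes_\kk K$. But its nonzero element $1\otimes1$ is killed by $x\otimes1-1\otimes x$, a contradiction.
\end{proof}

The first half of the proof also applies to weight graded modules over a connected weight graded operad without constants. There one uses the lowest weight to see that $\scrK\neq0$ implies $\overline{\scrK}\ne0$.

\begin{corollary}\label{cor:pbw}
Let $\phi\colon\scrM\to\scrN$ be a morphism of operads in characteristic zero, where $\scrM$ satisfies~$(*)$; for instance, $\scrM$ may be any connected operad. Then $\phi$ has the PBW property if and only if $U(B)\to U(A)$ is injective for every subalgebra $B\subset A$. In that case $\scrN$ is a free right $\scrM$-module.
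\end{corollary}

\begin{proof}
The PBW property implies injectivity because endofunctors preserve split monomorphisms. Injectivity implies freeness by Theorem~\ref{th:free}, and freeness implies the PBW property by \cite[Th.~3.1]{DT}.
\end{proof}

\subsection{A criterion of flatness for arbitrary operads}
Let $\sfP$ be the linear category (the PROP) generated by~$\scrM$. Its objects are the integers $n\ge0$, and $\sfP(n,m)$ is the multilinear part of $D^{\otimes m}$, where $D$ is the free algebra on $n$ generators. Right $\scrM$-modules are contravariant linear functors on~$\sfP$; see \cite{KM}. Representable modules are free, and free modules are projective since $\operatorname{char}\kk=0$.

Let $S$ be a commutative $\kk$-algebra. An $\scrM$-algebra $A$ in the category of $S$-modules defines a covariant functor $T_A(m)=A^{\otimes_Sm}$ on $\sfP$, and $U(A)=\scrR\otimes_\sfP T_A$. The bar complex is exact in $\scrR$ and has no higher homology for free $\scrR$, so
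\begin{equation}\label{eq:tor}
H_q(\sfB(A))=\Tor^\sfP_q(\scrR,T_A).
\end{equation}
The next lemma shows that there are enough functors $T_A$ to detect flatness.

\begin{lemma}\label{lem:real}
Let $I\subset\sfP(n,-)$ be a finitely generated subfunctor. Then $\sfP(n,-)/I$ is a direct summand of $T_A$ for some $S$ and~$A$.
\end{lemma}

\begin{proof}
Let $D$ be the free algebra on $n$ generators over $\kk$, and let $r_i\in D^{\otimes m_i}$ be finitely many generators of~$I$. Let $\tilde I\subset T_D$ be the subfunctor generated by all $r_i\otimes z$ with $z\in D^{\otimes q}$, $q\ge0$. It is multigraded, and its multilinear part is~$I$. Indeed, in that multidegree $z$ lies in $\scrM(0)^{\otimes q}$, and tensoring with $z$ is the action of a morphism of~$\sfP$. So it suffices to make $T_D/\tilde I$ a direct summand of some~$T_A$.

Choose a finite-dimensional subspace $W\subset D$ with $r_i\in W^{\otimes m_i}$ for all~$i$. Let $E$ be another space of the same dimension, and let $G=GL(E)$ act trivially on~$D$. All $G$-modules below are rational, so taking invariants is exact and gives a natural direct summand. Put $S'=\Sym(W\otimes E^*)$, and let $\xi\colon W\to S'\otimes E$ be the generic linear map. Let $\mathfrak a\subset S'$ be the $G$-stable ideal generated by the coefficients of the tensors $\xi^{\otimes m_i}(r_i)$. Finally, let $I_p\subset W^{\otimes p}$ be the sum of all permutations of the subspaces $r_i\otimes W^{\otimes(p-m_i)}$ with $m_i\le p$.

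We claim that $\xi^{\otimes p}$ induces isomorphisms
\begin{equation}\label{eq:inv}
W^{\otimes p}\cong(S'\otimes E^{\otimes p})^G,\qquad I_p\cong(\mathfrak a\otimes E^{\otimes p})^G.
\end{equation}
Injectivity follows by specialising $\xi$ to an isomorphism $W\to E$. For surjectivity, the action of scalar matrices shows that only the degree $p$ parts of $S'$ and $\mathfrak a$ contribute. These are the images of $W^{\otimes p}\otimes(E^*)^{\otimes p}$ and $I_p\otimes(E^*)^{\otimes p}$. By Schur--Weyl duality, the invariants in $(E^*)^{\otimes p}\otimes E^{\otimes p}$ are spanned by permutations, which proves the claim. It follows that $\xi$ induces $\scrT(W)\cong(S'\otimes\scrT(E))^G$ for every functor of the form $\scrT(Y)=\bigoplus_p\scrT(p)\otimes_{\Sigma_p}Y^{\otimes p}$.

Write $D[Y]$ for the algebra obtained from $D$ by freely adjoining a space~$Y$. Let $A'$ be the quotient of the algebra $S'\otimes D[E]$ over $S'$ by the relations $w=\xi(w)$, $w\in W$. It is the coequalizer of the reflexive pair
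\[
S'\otimes D[W\oplus E]\rightrightarrows S'\otimes D[E],
\]
where the adjoined copy of $W$ is mapped by the inclusion into $D$ and by $\xi$ respectively. Tensor powers preserve reflexive coequalizers. So by~\eqref{eq:inv}, $T_{A'}^G$ is the coequalizer of $T_{D[W\oplus W]}\rightrightarrows T_{D[W]}$, where the first copy of $W$ goes to $W\subset D$ and to the adjoined copy respectively. This coequalizer is $T_D$, via the morphism $\epsilon\colon D[W]\to D$ that extends the inclusion of~$W$.

Now put $S=S'/\mathfrak a$ and $A=S\otimes_{S'}A'$. Then $T_A=T_{A'}/\mathfrak aT_{A'}$, so $T_A^G$ is the quotient of $T_D$ by the image of $(\mathfrak a\otimes T_{D[E]})^G$. Write $D[Y]^{\otimes m}=\bigoplus_pZ_m(p)\otimes_{\Sigma_p}Y^{\otimes p}$. By~\eqref{eq:inv}, the value of that image at $m$ is the image under $\epsilon^{\otimes m}$ of $\bigoplus_pZ_m(p)\otimes_{\Sigma_p}I_p$. The space $Z_m(p)$ is spanned by the operations $y\mapsto\alpha(y\otimes z)$ with $z\in D^{\otimes q}$ and $\alpha\in\sfP(p+q,m)$. Hence the image is exactly $\tilde I$, and $T_A^G\cong T_D/\tilde I$.
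\end{proof}

\begin{theorem}\label{th:flat}
For any operad $\scrM$ in characteristic zero and any right $\scrM$-module $\scrR$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The module $\scrR$ is a filtered colimit of free modules.
\item $H_1(\sfB(A))=0$ for every $\scrM$-algebra $A$ over every commutative $\kk$-algebra~$S$.
\end{enumerate}
If $\scrM$ has no constants, they are also equivalent to the following.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item For every commutative $\kk$-algebra $S$, the functor $U$ preserves embeddings of $\scrM$-algebras in the category of $S$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Govorov--Lazard theorem for linear categories~\cite{OR}, a $\sfP$-module is flat if and only if it is a filtered colimit of finite sums of representable modules. Thus (i) says that $\scrR$ is flat. By the usual ideal criterion, $\scrR$ is flat as soon as $\Tor_1^\sfP(\scrR,\sfP(n,-)/I)=0$ for all $n$ and all finitely generated~$I$. So \eqref{eq:tor} and Lemma~\ref{lem:real} show that (i) and (ii) are equivalent. The equivalence with (iii) is Theorem~\ref{th:main} for the category of $S$-modules.
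\end{proof}

\subsection{Operads in sets}\label{sec:sets}
The criterion also holds for sets, where a direct argument is available.

\begin{proposition}
Let $\scrM$ be an operad in sets with $\scrM(0)=\varnothing$ and $\scrM(1)=\{1\}$. A right $\scrM$-module $\scrR$ is free if and only if $U=\scrR\circ_\scrM-$ preserves injections.
\end{proposition}

\begin{proof}
If $\scrR=\scrY\circ\scrM$, then $U(A)=\scrY(A)$, which preserves injections. Conversely, let $\scrY\subset\scrR$ consist of the elements not obtained by acting with an operation of arity at least two. Then $\scrY\circ\scrM\to\scrR$ is onto, by induction on arity. Suppose that $z,z'\in(\scrY\circ\scrM)(n)$ have the same image. They determine partitions $\lambda,\lambda'$ of $\{1,\dots,n\}$. If these differ, we may assume that some block of $\lambda'$ lies in no block of~$\lambda$.

Take variables $v_i,v_i'$ for $1\le i\le n$. Let $A$ consist of an absorbing element $0$ and of those monomials whose variables have distinct indices, all in one block of~$\lambda$. Operations are computed as in the free algebra, with all other monomials replaced by~$0$. The monomials whose indices fill a block form, together with $0$, a subalgebra $B$ on which all operations of arity at least two vanish.

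No nontrivial defining relation of $U(B)$ involves an element of $\scrY(B\setminus\{0\})$. So this set injects into $U(B)$, and hence into $U(A)$. For $u_i\in\{v_i,v'_i\}$, the element $z(u_1,\dots,u_n)$ belongs to this set and determines $z$ and all the~$u_i$. If $\lambda=\lambda'$, the same holds for $z'$, so $z=z'$. Otherwise, choose $i$ in a block of $\lambda'$ that lies in no block of~$\lambda$. Then $z'(u_1,\dots,u_n)$ does not depend on $u_i$, whereas $z(u_1,\dots,u_n)$ does. This contradicts their equality in $U(A)$.
\end{proof}

\subsection{The classical theorem}
For Lie algebras in characteristic zero, condition (ii) of Theorem~\ref{th:conn} is checked by a familiar coalgebra argument. The map $\Sym(C_d)\to U(C)$ is a morphism of connected coalgebras, so it is injective if it is injective on the space $C_d$ of primitive elements. This is the case, since $C$ acts faithfully on its semidirect product with the grading derivation. Symmetrisation is a natural section of $\scrR\to\scrX$, and we recover the natural isomorphism $\Sym(\mathfrak g)\cong U(\mathfrak g)$.

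In characteristic $p$, the classical theorem says that the four conditions of Theorem~\ref{th:conn} still hold. The only obstruction to a natural isomorphism is thus the absence of a section: the projection $V^{\otimes p}\to\Sym^p(V)$ does not split naturally.

\subsection{Counterexamples}
In each example below, the envelope preserves embeddings of algebras over the ground field.

\subsubsection*{Unary operations}
For $\kk[x]\to\kk[x,x^{-1}]$, viewed as a morphism of operads, $U$ is localisation. The envelope of a one-dimensional module has dimension zero or one, depending on the action of~$x$. So the PBW property fails.

\subsubsection*{Constants}
For the morphism from the operad of pointed vector spaces to the unit operad, $U(V,v)=V/\kk v$. Its dimension depends on whether $v=0$, so the PBW property fails again.

\subsubsection*{Base rings}
Let $K=\kk(x)$, and consider the morphism from the operad of $K$-vector spaces to that of non-unital commutative $K$-algebras, both viewed over~$\kk$. Here $U(V)=\bigoplus_{n\ge1}\Sym^n_K(V)$. The component $\scrN(2)=K$ is a torsion module over $K\otimes_\kk K$, so $\scrN$ is not flat. Thus one cannot restrict to $S=\kk$ in Theorem~\ref{th:flat}.

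\subsubsection*{Non-analytic monads}
Over $\mathbb F_2$, let $\scrM$ describe non-unital commutative associative algebras with the identity $x^2y=xy$, and let $\scrN$ describe the subvariety defined by $x^2=x$. Squaring is an idempotent endomorphism of every $\scrM$-algebra $A$, and $U(A)$ is its image. So $U$ vanishes on all algebras with zero product, but not on~$\mathbb F_2$. Even for varieties with a single binary operation, strict analyticity cannot be omitted.

\end{document}
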